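\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\ind}{ind}

\title[Stabilization of Laurent lattice chains]{A short proof of stabilization for \\ invariant chains of Laurent lattice ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice ideal, invariant chain, stabilization, symmetric group, permutation module.}

\begin{document}

\begin{abstract}
Hillar and Mart\'in del Campo proved that permutation invariant chains of Laurent lattice ideals stabilize up to symmetry. We derive their theorem from one identity involving transpositions and one induction on the number of indices in a vector. The argument uses no well-partial-orderings, leading terms, or homological algebra, and the only finiteness result it needs is that subgroups of $\Z^n$ are finitely generated. It also yields their stabilization bound for chains induced by a monomial, together with a way to compute generators.
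\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Symmetry can restore finiteness in rings that are too large for Hilbert's basis theorem. For example, an ideal of $\mathbb{C}[x_1,x_2,\ldots]$ that is closed under permuting the variables is generated by finitely many orbits \cite{Cohen,AH}. This is no longer true when each variable carries two or more indices \cite{AH}. Hillar and Mart\'in del Campo \cite{HM} showed, however, that for lattice ideals finiteness holds with any number of indices, provided that the variables are inverted. The purpose of this note is to give a short proof of their theorem. We begin with the notation needed to state it.

Fix a field $\K$ and an integer $k\geq 1$. Let $\PP=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. For $X\subseteq\PP$, let $\symm_X$ be the group of permutations of $\PP$ that fix every point outside $X$, and put $\symm_n=\symm_{[n]}$. We denote by $[\PP]^k$ and $[n]^k$ the sets of $k$-tuples with entries in $\PP$ and $[n]$, and by $\langle\PP\rangle^k$ and $\langle n\rangle^k$ their subsets of tuples with distinct entries. Permutations act on tuples entry by entry. They therefore act on the free abelian group $\Z[\PP]^k$ with basis $[\PP]^k$, and $\symm_n$ acts on the Laurent polynomial rings
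\[
\cR_n^\pm=\K[x_u^{\pm1}:u\in[n]^k],\qquad R_n^\pm=\K[x_u^{\pm1}:u\in\langle n\rangle^k].
\]
A vector $v=\sum_u c_u u$ determines the monomial $\x^v=\prod_u x_u^{c_u}$, and $\sigma\x^v=\x^{\sigma v}$.

The \emph{lattice ideal} of a subgroup $\Lambda$ of $\Z[n]^k$ (resp.\ $\Z\langle n\rangle^k$) is generated by the binomials $\x^p-\x^q$ with $p,q$ nonnegative and $p-q\in\Lambda$. Its extension to $\cR_n^\pm$ (resp.\ $R_n^\pm$) is a \emph{Laurent lattice ideal}. Since monomials are units there, this extension equals $\langle \x^v-1:v\in\Lambda\rangle$.

\begin{defn}
A chain $I_1^\pm\subseteq I_2^\pm\subseteq\cdots$ of ideals $I_n^\pm\subseteq\cR_n^\pm$ is \emph{invariant} if $\symm_mI_n^\pm\subseteq I_m^\pm$ whenever $m\geq n$. It \emph{stabilizes}, with \emph{stabilization bound} $N$, if
\[
I_m^\pm=\langle\symm_mI_N^\pm\rangle_{\cR_m^\pm}\quad\text{for all } m\geq N.
\]
The same terms are used for the rings $R_n^\pm$.
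\end{defn}

Here is the main theorem of \cite{HM}.

\begin{thm}[Hillar--Mart\'in del Campo]\label{main}
All invariant chains of Laurent lattice ideals, in the rings $\cR_n^\pm$ or in the rings $R_n^\pm$, stabilize.
\end{thm}

We obtain it from a uniform statement about lattices, whose explicit bound makes it well suited to induction.

\begin{thm}\label{width}
Let $L$ be an $\symm_\PP$-invariant subgroup of $\Z[\PP]^k$. For every $m\geq 2k$, the group $L\cap\Z[m]^k$ is generated by the $\symm_m$-translates of $L\cap\Z[2k]^k$.
\end{thm}

The following example shows the mechanism of the proof. Throughout, $\tau_{ab}$ is the transposition of $a$ and $b$.

\begin{ex}
Let $k=2$, and suppose that $L$ contains
\[
v=(1,2)+(2,3)+(3,4)+(4,5)+(5,1).
\]
We wish to split $v$ into vectors of $L$ that each use at most four of its five indices. As the index $6$ is unused, every term not involving $5$ cancels from
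\[
v-\tau_{56}v=(4,5)+(5,1)-(4,6)-(6,1).
\]
The cancellation has freed the index $2$, so we may rename $6$ as $2$. This shows that $L$ contains $(4,5)+(5,1)-(4,2)-(2,1)$. Subtracting this vector from $v$ leaves a vector of $L$ in which $5$ does not appear. \qed
\end{ex}

Several proofs of Theorem \ref{main} are available. The original one, which builds on \cite{CaEv} and whose result is extended in \cite{LeR}, constructs a well-partial-ordering of $[\PP]^k$ from Higman's lemma, controls the permutations that witness it, and then reduces leading terms. The theorem also follows from the Noetherian property of FI-modules over $\Z$. This property was proved by Church, Ellenberg, Farb, and Nagpal \cite{CEFN} using shift functors, by Sam and Snowden \cite{SS} using well-partial-orderings and initial modules, and by Li \cite{Li} using the derivative functor and a separate finiteness lemma for torsion. Theorem \ref{width} is itself implicit in that theory: it follows by applying the regularity bound of Li and Ramos \cite[Theorem F]{LiR} to the torsion-free FI-module $n\mapsto\Z[n]^k/(L\cap\Z[n]^k)$. What we offer is thus a new proof of known statements.

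Two of its ingredients are borrowed. Cancelling terms by a transposition with an unused index is the device behind the ``cogs'' of \cite{BFKM,GHL} and the ``simple hypergraphs'' of \cite{HR}, and it also appears in \cite{KKL}. Our Lemma \ref{lift} is a one-index form of this device, and the work of Hofman and R\'o\.zycki \cite{HR} and of Ghosh, Hofman, and Lasota \cite{GHL} on symmetric systems of linear equations is the closest to ours in method. Lowering the number of movable entries by freezing an index is the idea behind the shift and derivative functors of \cite{CEFN,CE}. Our contribution is to combine the two in a single induction, Proposition \ref{split}, which decomposes a vector within its own set of indices. That induction takes the place of both the order theory and the leading-term reduction in \cite{HM,SS}, and it leaves no torsion to be bounded.

The note is organized as follows. Section \ref{lattices} proves Theorem \ref{width}, and Section \ref{chains} deduces Theorem \ref{main}. Neither proof relies on the works just cited. Section \ref{monomials} recovers the effective results of \cite{HM} for chains induced by a monomial, and Section \ref{problems} ends with a question.

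\section{Splitting invariant lattices}\label{lattices}

In this section we prove Theorem \ref{width}. A tuple \emph{occurs} in $v\in\Z[\PP]^k$ if its coefficient is nonzero, and an \emph{index} of $v$ is an entry of such a tuple. For $X\subseteq\PP$, let $\ind_X(v)$ be the finite set of indices of $v$ that lie in $X$. For $a\in\PP$, let $\pi_a(v)$ be the sum of those terms of $v$ whose tuple has $a$ as an entry. The map $\pi_a$ is additive and commutes with every permutation that fixes $a$.

The first step is to lift a vector from $\pi_a(L)$ to $L$ at the cost of one more index, which we are free to choose.

\begin{lem}\label{lift}
Let $X\subseteq\PP$ be infinite, let $L\subseteq\Z[\PP]^k$ be an $\symm_X$-invariant subgroup, and let $a,b\in X$ be distinct. If $w\in\pi_a(L)$ and $b$ is not an index of $w$, then $\widehat w=w-\tau_{ab}w$ lies in $L$ and satisfies $\pi_a(\widehat w)=w$.
\end{lem}

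\begin{proof}
Write $w=\pi_a(z)$ with $z\in L$, and choose $c\in X\setminus\{a,b\}$ that is not an index of $z$. Neither $a$ nor $c$ is an index of $z-w$, so
\[
w-\tau_{ac}w=z-\tau_{ac}z\in L.
\]
Neither $b$ nor $c$ is an index of $w$, so $\tau_{bc}$ sends this vector to $\widehat w$. Hence $\widehat w\in L$. Finally, $a$ is not an index of $\tau_{ab}w$, and so $\pi_a(\widehat w)=\pi_a(w)=w$.
\end{proof}

We now use these lifts to remove the indices of a vector one at a time.

\begin{prop}\label{split}
Let $X\subseteq\PP$ be infinite, let $r\geq0$ be an integer, and let $L\subseteq\Z[\PP]^k$ be an $\symm_X$-invariant subgroup. Assume that every tuple occurring in a vector of $L$ has at most $r$ entries in $X$. Then each $v\in L$ is a sum of vectors $w\in L$ with
\[
\ind_X(w)\subseteq\ind_X(v)\quad\text{and}\quad|\ind_X(w)|\leq 2r.
\]
\end{prop}

\begin{proof}
Put $S=\ind_X(v)$. We induct on $|S|$, for all $X$, $r$, and $L$ at once. If $|S|\leq 2r$, take $w=v$. Otherwise, pick $a\in S$, note that $r\geq1$, and put $Y=X\setminus\{a\}$.

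The group $\pi_a(L)$ is $\symm_Y$-invariant, and its tuples have at most $r-1$ entries in $Y$. Since $\ind_Y(\pi_a(v))\subseteq S\setminus\{a\}$, induction gives $\pi_a(v)=\sum_j w_j$, where
\[
w_j\in\pi_a(L),\qquad \ind_Y(w_j)\subseteq S\setminus\{a\},\qquad|\ind_Y(w_j)|\leq 2r-2.
\]
As $|S\setminus\{a\}|\geq 2r$, there is some $b_j\in S\setminus\{a\}$ that is not an index of $w_j$. By Lemma \ref{lift}, the vector $\widehat w_j=w_j-\tau_{ab_j}w_j$ lies in $L$. It is a summand of the required kind, because
\[
\ind_X(\widehat w_j)\subseteq\ind_Y(w_j)\cup\{a,b_j\}\subseteq S.
\]
The remainder $v'=v-\sum_j\widehat w_j\in L$ satisfies $\pi_a(v')=\pi_a(v)-\sum_jw_j=0$. Thus $\ind_X(v')\subseteq S\setminus\{a\}$, and induction applied to $v'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
Let $v\in L\cap\Z[m]^k$. By Proposition \ref{split} with $X=\PP$ and $r=k$, it is a sum of vectors of $L$ that each have at most $2k$ indices, all in $[m]$. Each of these vectors is carried into $L\cap\Z[2k]^k$ by an element of $\symm_m$.
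\end{proof}

The next two observations are not needed for Theorem \ref{main}.

\begin{rem}
No property of the coefficient ring $\Z$ was used above. For any commutative ring $A$, the same proof shows that an $A[\symm_\PP]$-submodule of $A[\PP]^k$ is generated by its intersection with $A[2k]^k$. When $A$ is Noetherian, this recovers the result of \cite{HM} that $A[\PP]^k$ is a Noetherian $A[\symm_\PP]$-module.
\end{rem}

\begin{ex}
The number $2k$ in Theorem \ref{width} cannot be lowered. Let $L\subseteq\Z\langle\PP\rangle^k$ be generated by the orbit of
\[
g=(1-\tau_{1,k+1})(1-\tau_{2,k+2})\cdots(1-\tau_{k,2k})\cdot(1,2,\ldots,k).
\]
For $B\subseteq\PP$ with indicator function $\chi_B$, let $s_B(v)$ be the sum of the coefficients in $v$ of the tuples with all entries in $B$. Then $s_B(\sigma g)=\prod_{i=1}^k\bigl(\chi_B(\sigma(i))-\chi_B(\sigma(k+i))\bigr)$, so $s_B=(-1)^ks_{\PP\setminus B}$ on $L$. If $v\in L$ has fewer than $2k$ indices, then $B$ or its complement contains fewer than $k$ of them, and therefore $s_B(v)=0$. Since $s_{[k]}(g)=1$, such vectors do not generate $L$. \qed
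\end{ex}

\section{Stabilization of Laurent chains}\label{chains}

It remains to pass from lattices to ideals. For any ideal $J$ of a Laurent polynomial ring, the exponents $v$ with $\x^v\equiv1\pmod J$ form a group, namely the kernel of the homomorphism $v\mapsto\x^v$ to the units of the quotient ring.

\begin{proof}[Proof of Theorem \ref{main}]
Let $I_1^\pm\subseteq I_2^\pm\subseteq\cdots$ be an invariant chain of Laurent lattice ideals in either family of rings, and set
\[
L=\{v\in\Z[\PP]^k:\x^v-1\in I_n^\pm\text{ for some }n\}.
\]
This is an increasing union of groups, hence a group. It is $\symm_\PP$-invariant, because any permutation of $\PP$ agrees on $[n]$ with an element of $\symm_m$ for some $m\geq n$. The subgroup $L\cap\Z[2k]^k$ of $\Z[2k]^k$ has finitely many generators $h_1,\ldots,h_s$. Choose $N\geq 2k$ such that
\begin{equation}\label{chooseN}
\x^{h_1}-1,\ \ldots,\ \x^{h_s}-1\in I_N^\pm.
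\end{equation}

Let $m\geq N$, and let $J\subseteq I_m^\pm$ be the ideal generated by $\symm_mI_N^\pm$. The group of exponents $v$ with $\x^v-1\in J$ contains $\sigma h_i$ for all $i$ and all $\sigma\in\symm_m$. By Theorem \ref{width}, it contains $L\cap\Z[m]^k$. Thus every binomial $\x^v-1$ in $I_m^\pm$ belongs to $J$. These binomials generate $I_m^\pm$, and so $J=I_m^\pm$.
\end{proof}

\section{Bounds and generators for chains induced by monomials}\label{monomials}

No stabilization bound for general chains can depend on $k$ alone, since a chain may start with any number of zero ideals. For the toric chains studied in \cite{HM}, though, condition \eqref{chooseN} holds as soon as $N\geq 2k$.

\begin{thm}\label{monomial}
Let $f=y_1^{\alpha_1}\cdots y_k^{\alpha_k}$, and for $n\geq k$ let $I_n$ be the kernel of
\[
\phi_n:\K[x_u:u\in\langle n\rangle^k]\to\K[t_1,\ldots,t_n],\qquad x_u\mapsto f(t_{u_1},\ldots,t_{u_k}).
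\]
Then every $N\geq 2k$ is a stabilization bound for the chain of extended ideals $I_n^\pm\subseteq R_n^\pm$.
\end{thm}

\begin{proof}
Let $\mathcal A$ be the linear map on $\Z\langle\PP\rangle^k$ that sends $u$ to the exponent vector of $f(t_{u_1},\ldots,t_{u_k})$. Since $\phi_n(\x^p)=\mathbf t^{\mathcal Ap}$, the kernel $I_n$ is spanned by the binomials $\x^p-\x^q$ with $\mathcal Ap=\mathcal Aq$. So the $I_n^\pm$ form an invariant chain of Laurent lattice ideals, and for $v\in\Z\langle n\rangle^k$ we have $\x^v-1\in I_n^\pm$ exactly when $\mathcal Av=0$. In the proof of Theorem \ref{main} we therefore have $L=\ker\mathcal A$, and each $\x^{h_i}-1$ already lies in $I_{2k}^\pm$.
\end{proof}

A monomial of degree $d$ involving $k$ variables has $d\geq k$, so Theorem \ref{monomial} contains the bound $N=2d$ of \cite{HM}. The proof also gives an algorithm for finding generators of the chain: compute a basis $h_1,\ldots,h_s$ of the integer kernel of the finite matrix $\mathcal A|_{\Z\langle 2k\rangle^k}$, and return the binomials $\x^{h_i}-1$. For this family, generators with a number of indices independent of $d$ were found by Kahle, Krone, and Leykin \cite{KKL}. They generate $\ker\mathcal A$ up to symmetry by explicit vectors with at most $k+2$ indices.

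\section{An open problem}\label{problems}

The decomposition in Proposition \ref{split} allows cancellation between summands, so it does not produce generators of a lattice ideal before the variables are inverted. For finite generation of the toric ideals of Section \ref{monomials} in that setting, see \cite{DEKL}. Even in the Laurent setting, the number $k+2$ is not optimal for every monomial \cite{KKL}, and we do not know the answer to the following.

\begin{prob}
Determine the least stabilization bound of the chain in Theorem \ref{monomial} as a function of $(\alpha_1,\ldots,\alpha_k)$.
\end{prob}

\end{document}
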